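\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\PPc}{\overline{\mathcal{P}}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\nug}{\mathbf{1}_{\{0\}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{The generalized Gneiting class: all exponents and all generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many spatio-temporal and non-stationary covariance models have the form
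$|A|^{-1/2}\varphi(\sqrt{h^\top A^{-1}h})$, where $A$ is a kernel with values
in the $m\times m$ matrices and $\varphi$ is a normal scale mixture
(Schlather, \textit{Bernoulli} \textbf{16} (2010) 780--797). We allow an
arbitrary power $|A|^{-\alpha}$ and an arbitrary function $\varphi$, and find
all pairs $(\alpha,\varphi)$ for which the construction is valid. For
$\alpha=1/2,1,\ldots,(m-1)/2$ the generators are exactly the normal scale
mixtures, up to a nugget. For $\alpha>(m-1)/2$ they are the scale mixtures of
Kummer's function ${}_1F_1(\alpha;m/2;-r^2)$, which has a hole effect if
$\alpha>m/2$. No other non-zero exponent is possible. For $\alpha=1/2$,
validity for a single non-zero entire cross variogram already forces a
continuous generator to be a normal scale mixture. The scalar and the
multivariate classes are characterized as well.
\end{abstract}

\section{Introduction}

When the spatial correlation of a process changes with the time lag, a
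non-separable covariance function is needed, and the class of
Gneiting~\cite{gneiting} is a standard choice. Schlather~\cite[Theorem~5]{schlather}
replaced its scalar temporal structure by a matrix. He proved that
\begin{equation}\label{eq:model}
C(x,y)=\frac{\varphi\bigl([(H(x)-H(y))^\top A(x,y)^{-1}(H(x)-H(y))]^{1/2}\bigr)}
{|A(x,y)|^{\alpha}},\qquad x,y\in\RR^d,
\end{equation}
is a covariance function if $\alpha=1/2$, the generator $\varphi$ is a normal
scale mixture, $H\colon\RR^d\to\RR^m$ is arbitrary, and the strictly positive
definite matrices $A(x,y)=M+G(x,y)$ come from a cross variogram $G$ or a cross
covariance function $-G$. The non-stationary models of Paciorek~\cite{paciorek}
and Stein~\cite{stein} are of the same form.

Much of the later work has concerned the kernel $A$. In the scalar case,
Zastavnyi and Porcu~\cite{ZP} showed that conditional negative definiteness is
necessary and sufficient for validity with all normal scale mixtures. They also
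gave necessary conditions on $\varphi$, such as monotonicity of its spectral
density. The most general version of Schlather's theorem known to us is due to
Menegatto and Oliveira~\cite[Theorem~2.4]{MO}. It covers arbitrary index sets and
multivariate fields, and only asks that the kernels $\omega^\top A\omega$ be
conditionally negative definite; see also \cite{ACE,DS,guella}. These
constructions all rest on normal scale mixtures, so that the generator cannot
take negative values, a drawback noted in \cite[Remark~11]{schlather}. Models of
Gneiting type with a scalar temporal structure and other generators, among them
compactly supported ones, are given in \cite{PBG,EP}.

Here we determine all pairs $(\alpha,\varphi)$ for which \eqref{eq:model} is
valid for every $H$ and $A$, with no regularity assumption on $\varphi$. The
possible exponents form the Gindikin set of the theory of Wishart
distributions. At $\alpha=1/2$ the answer is a converse of Schlather's theorem.
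For $\alpha>m/2$ it contains new models with negative values, and as
$\alpha\to\infty$ the generators approximate every continuous isotropic
covariance function in $\RR^m$. We also show that the converse needs only one
cross variogram. For instance,
$(1+u^2)^{-m/2}\varphi(\|h\|/\sqrt{1+u^2})$, with $\varphi$ continuous, is a
covariance function in $\RR^m\times\RR$ if and only if $\varphi$ is a normal
scale mixture.

Section~\ref{sec:background} collects the facts needed on kernels and on the
cone of positive definite matrices. The characterization is proved in
Section~\ref{sec:main}. Section~\ref{sec:fixed} deals with a fixed cross
variogram, and Section~\ref{sec:multi} with multivariate fields. Some
computations are deferred to the appendix.

\section{Background: Scale kernels and Riesz measures}\label{sec:background}

As in \cite{schlather}, ``positive definite'' is meant in the wide sense and
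$|A|$ is the determinant. A covariance function on a set $T$ is a real,
symmetric, positive definite kernel. We write $\PPc_m$ for the cone of real
symmetric positive definite $m\times m$ matrices, $\PP_m$ for the strictly
positive definite ones, and $I$ for the identity matrix. Thus
$\PP_1=(0,\infty)$.

A real symmetric kernel $\psi$ on $T$ is conditionally negative definite if
$\sum_{p,q}c_pc_q\psi(x_p,x_q)\le0$ whenever $\sum_pc_p=0$. By Schoenberg's
theorem, this holds if and only if $\e^{-s\psi}$ is a covariance function for
all $s>0$ \cite[Theorem~3.2.2]{BCR}. We call $A\colon T\times T\to\PP_m$ a
\emph{scale kernel} if $\omega^\top A\omega$ is conditionally negative definite
for every $\omega\in\RR^m$. This is the assumption used in \cite{MO}. Writing
$X\in\PPc_m$ as a sum of matrices $\omega\omega^\top$, we see that
\begin{equation}\label{eq:schoenberg}
(x,y)\mapsto\e^{-\tr(A(x,y)X)}\quad\text{is a covariance function for all }X\in\PPc_m.
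\end{equation}
Both kinds of kernel $M+G$ considered by Schlather are scale kernels, and so is
$f(x)+f(y)$ for any $f\colon T\to\PP_m$. Recall that a cross variogram is a
kernel $G(x,y)=\frac12\EE(Z(x)-Z(y))(Z(x)-Z(y))^\top$ for some real
$m$-variate random field $Z$. Any convergent sum $\sum_i\gamma_iB_i$ with
variograms $\gamma_i$ and $B_i\in\PPc_m$ is an example.

For a function $Q\colon\PP_m\to\RR$ let $\Delta_BQ(A)=Q(A)-Q(A+B)$. We call $Q$
\emph{completely monotone} if
\[
\Delta_{B_1}\cdots\Delta_{B_n}Q\ge0\qquad
\text{for all }n\ge0\text{ and }B_1,\ldots,B_n\in\PPc_m.
\]
This property is preserved by pointwise limits. For $Q\in C^\infty$ it is
equivalent to $(-1)^n\partial_{B_1}\cdots\partial_{B_n}Q\ge0$. A completely
monotone function has the form
\[
Q(A)=\int_{\PPc_m}\e^{-\tr(AX)}\mu(\mathrm dX)
\]
with a unique non-negative measure $\mu$. We use this for arbitrary $Q$ if
$m=1$ (Bernstein's theorem, \cite[Chapter~IV]{widder}), and for $Q\in C^\infty$
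if $m>1$ (the Bernstein--Hausdorff--Widder--Choquet theorem,
\cite[Section~2]{SS}).

Let
\[
\WW_m=\Bigl\{\frac12,1,\ldots,\frac{m-1}2\Bigr\}\cup\Bigl(\frac{m-1}2,\infty\Bigr),
\qquad
k(\alpha)=\begin{cases}2\alpha,&\alpha\le(m-1)/2,\\ m,&\alpha>(m-1)/2,\end{cases}
\]
where the finite set is empty if $m=1$. The next result is due to
Gindikin~\cite{gindikin}; see \cite[Chapter~VII]{FK} and \cite[Theorem~1.3]{SS}.

\begin{thm}\label{thm:gindikin}
Let $\alpha\neq0$. The function $A\mapsto|A|^{-\alpha}$ is completely monotone
on $\PP_m$ if and only if $\alpha\in\WW_m$. In this case it is the Laplace
transform of a measure $R_\alpha$ that is concentrated on the matrices in
$\PPc_m$ of rank $k(\alpha)$.
\end{thm}

For $\alpha>(m-1)/2$, the Riesz measure $R_\alpha$ has the density
$|X|^{\alpha-(m+1)/2}/\Gamma_m(\alpha)$ on $\PP_m$, where $\Gamma_m$ is the
multivariate gamma function. Otherwise it is the image of a multiple of Lebesgue
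measure on $\RR^{m\times2\alpha}$ under $Z\mapsto ZZ^\top$. It is well known that
Theorem~\ref{thm:gindikin} decides when $|A+B|^{-\alpha}$ is a positive definite
kernel on $\PP_m$, see for example \cite{sra}.

Throughout, $V_\alpha$ is a random variable with density
$x^{\alpha-1}\e^{-x}/\Gamma(\alpha)$, $x>0$. The following lemma is a standard
property of the Wishart distribution.

\begin{lemma}\label{lem:wishart}
Let $\alpha\in\WW_m$ and let $\rho\colon[0,\infty)\to\RR$ be bounded and Borel
measurable. Then, for all $A\in\PP_m$ and $h\in\RR^m$,
\[
\int\rho\bigl(\sqrt{h^\top Xh}\bigr)\e^{-\tr(AX)}R_\alpha(\mathrm dX)
=|A|^{-\alpha}\,\EE\rho\bigl(\sqrt{V_\alpha\,h^\top A^{-1}h}\bigr).
\]
\end{lemma}

\begin{proof}
Under the probability measure $|A|^\alpha\e^{-\tr(AX)}R_\alpha(\mathrm dX)$,
the variable $h^\top Xh$ has the Laplace transform
$|A|^\alpha|A+shh^\top|^{-\alpha}=(1+s\,h^\top A^{-1}h)^{-\alpha}$, $s\ge0$.
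This is the Laplace transform of $V_\alpha\,h^\top A^{-1}h$.
\end{proof}

\section{Characterization of the generalized Gneiting class}\label{sec:main}

For a positive integer $k$ let
$\Omega_k(r)=\sum_{n\ge0}(-r^2/4)^n/((k/2)_n\,n!)$, where $(a)_n$ is the rising
factorial. Then $\Omega_k(\|\cdot\|)$ is the characteristic function of the
uniform distribution on the unit sphere of $\RR^k$. The continuous isotropic
covariance functions in $\RR^k$ are exactly the scale mixtures of $\Omega_k$
\cite{schoenberg}. Termwise integration gives, for $\alpha>0$,
\begin{equation}\label{eq:kappa}
\kappa_{\alpha,k}(r):=\EE\,\Omega_k\bigl(2r\sqrt{V_\alpha}\bigr)
=\sum_{n=0}^\infty\frac{(\alpha)_n}{(k/2)_n}\frac{(-r^2)^n}{n!}
={}_1F_1(\alpha;k/2;-r^2).
\end{equation}
Let $\KK(\alpha,k)$ be the set of functions
\begin{equation}\label{eq:mixture}
\varphi(r)=c\,\nug(r)+\int_{[0,\infty)}\kappa_{\alpha,k}(sr)F(\mathrm ds),\qquad r\ge0,
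\end{equation}
with $c\ge0$ and a finite non-negative measure $F$. The first term is a nugget.
Since $\kappa_{k/2,k}(r)=\e^{-r^2}$, the class $\KK(k/2,k)$ consists of the
normal scale mixtures plus a nugget, whatever the value of $k$.

\begin{thm}\label{thm:main}
Let $m$ and $d$ be positive integers, let $\alpha\neq0$ be real, and let
$\varphi\colon[0,\infty)\to\RR$ be any function that is not identically zero.
The following assertions are equivalent:
\begin{enumerate}
\item[(i)] Equation~\eqref{eq:model} defines a covariance function on $T$ for
every set $T$, every $H\colon T\to\RR^m$ and every scale kernel
$A\colon T\times T\to\PP_m$.
\item[(ii)] Equation~\eqref{eq:model} defines a covariance function in $\RR^d$
for every $H\colon\RR^d\to\RR^m$ and every $A=M+G$, where $M\in\PP_m$ and $G$ is
a cross variogram.
\item[(iii)] $\alpha\in\WW_m$ and $\varphi\in\KK(\alpha,k(\alpha))$. That is,
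either $\alpha\in\{1/2,1,\ldots,(m-1)/2\}$ and $\varphi$ is a normal scale
mixture plus a nugget, or $\alpha>(m-1)/2$ and $\varphi$ is a scale mixture of
${}_1F_1(\alpha;m/2;-r^2)$ plus a nugget.
\end{enumerate}
\end{thm}

We call $(\alpha,\varphi)$ \emph{admissible} if these assertions hold. For
Gneiting's scalar class the answer has no discrete part.

\begin{thm}\label{thm:scalar}
Let $m$, $d$ and $\varphi$ be as above, let $\tau\neq0$, and consider
\begin{equation}\label{eq:scalar}
C(x,y)=\psi(x,y)^{-\tau}\varphi\bigl(\|H(x)-H(y)\|/\sqrt{\psi(x,y)}\bigr).
\end{equation}
The following assertions are equivalent:
\begin{enumerate}
\item[(i)] $C$ is a covariance function for every set $T$, every
$H\colon T\to\RR^m$ and every conditionally negative definite
$\psi\colon T\times T\to(0,\infty)$.
\item[(ii)] $C$ is a covariance function in $\RR^d$ for every
$H\colon\RR^d\to\RR^m$ and every $\psi$ that is a positive constant plus a
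variogram.
\item[(iii)] $\tau>0$ and $\varphi\in\KK(\tau,m)$.
\end{enumerate}
\end{thm}

The implication (iii)$\Rightarrow$(i) of Theorem~\ref{thm:scalar} is an ordinary
mixture of separable models in the sense of Ma~\cite{ma}, and we claim no
novelty for it; compare also \cite{EP}.

The two theorems are proved together. For $h\in\RR^m$, $A\in\PP_m$ and $t>0$ put
\[
K(h,A)=|A|^{-\alpha}\varphi\bigl(\sqrt{h^\top A^{-1}h}\bigr),\qquad
K^\circ(h,t)=t^{-\tau}\varphi\bigl(\|h\|/\sqrt t\bigr).
\]
For every invertible matrix $L$ we have
\begin{equation}\label{eq:equiv}
K(Lh,LAL^\top)=|LL^\top|^{-\alpha}K(h,A).
\end{equation}
Conversely, every function with this property has the form of $K$ for some
$\varphi$. So Theorem~\ref{thm:main} covers all constructions that respect
linear changes of coordinates in this sense. By a \emph{quadratic form of $K$} we
mean a function
\begin{equation}\label{eq:Q}
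Q(A)=\sum_{p,q=1}^Nc_pc_qK(h_p-h_q,A),\qquad A\in\PP_m,
\end{equation}
with $h_1,\ldots,h_N\in\RR^m$ and $c_1,\ldots,c_N\in\RR$. Quadratic forms of
$K^\circ$ are defined likewise, as functions on $\PP_1$.

\begin{proposition}\label{prop:key}
Assume that $\varphi\not\equiv0$ and $\alpha,\tau\ne0$.
\begin{enumerate}
\item If all quadratic forms of $K$ are completely monotone, then
$\alpha\in\WW_m$ and $\varphi\in\KK(\alpha,k(\alpha))$.
\item If all quadratic forms of $K^\circ$ are completely monotone, then $\tau>0$
and $\varphi\in\KK(\tau,m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\beta=\alpha$ in part 1 and $\beta=\tau$ in part 2. We first write
$\varphi$ as a gamma mixture of a bounded function $\rho$, and then show that
$\rho$ is an isotropic covariance function in the right dimension.

\emph{Step 1.} Take $N=2$, $h_1-h_2=(1,0,\ldots,0)^\top$, $c_1=1$ and
$c_2=\pm1$. In part 1, restrict $Q$ to the matrices $A=\diag(t,1,\ldots,1)$. It
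follows that both functions
\begin{equation}\label{eq:fpm}
f_\pm(t)=t^{-\beta}\bigl(\varphi(0)\pm\varphi(t^{-1/2})\bigr),\qquad t>0,
\end{equation}
are completely monotone. Hence $|\varphi|\le\varphi(0)$, so that $\varphi(0)>0$,
and $\varphi$ is real analytic on $(0,\infty)$. Since
$f_++f_-=2\varphi(0)t^{-\beta}$ is non-increasing, $\beta>0$. The Bernstein
measures $\mu_\pm$ of $f_\pm$ add up to $2\varphi(0)\nu_\beta$, where
$\nu_\beta(\mathrm dx)=x^{\beta-1}\D x/\Gamma(\beta)$. Therefore
$\frac12(\mu_+-\mu_-)=\rho(\sqrt x)\,\nu_\beta(\mathrm dx)$ for a Borel function
$\rho$ with $|\rho|\le\varphi(0)$. We set $\rho(0)=\varphi(0)$. Taking Laplace
transforms at $t=r^{-2}$ gives
\begin{equation}\label{eq:rho}
\varphi(r)=\EE\rho\bigl(r\sqrt{V_\beta}\bigr),\qquad r\ge0.
\end{equation}

\emph{Step 2.} Consider part 1. The function $K(0,A)=\varphi(0)|A|^{-\alpha}$ is
completely monotone, so $\alpha\in\WW_m$ by Theorem~\ref{thm:gindikin}. Put
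$k=k(\alpha)$. For $g\in L^1(\RR^m)$ let
\[
Q_g(A)=\iint g(x)g(y)K(x-y,A)\D x\D y,\qquad
q_g(X)=\iint g(x)g(y)\rho\bigl(\|X^{1/2}(x-y)\|\bigr)\D x\D y.
\]
By \eqref{eq:rho}, Lemma~\ref{lem:wishart} and Fubini's theorem,
\begin{equation}\label{eq:Qg}
Q_g(A)=\int q_g(X)\e^{-\tr(AX)}R_\alpha(\mathrm dX).
\end{equation}
As $q_g$ is bounded, $Q_g$ is smooth. Suppose that $g$ is continuous with compact
support. The integrand defining $Q_g(A)$ is then bounded and continuous off the
diagonal, hence Riemann integrable. Its Riemann sums over square grids are
quadratic forms of $K$. So $Q_g$ is completely monotone, and it is the Laplace
transform of a non-negative measure. Comparing with \eqref{eq:Qg}, uniqueness of
Laplace transforms gives $q_g\ge0$ almost everywhere with respect to $R_\alpha$.

Let $g$ run through a countable set of such functions that is dense in
$L^1(\RR^m)$. We find one matrix $X$ of rank $k$ such that $q_g(X)\ge0$ for all
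of them, and by continuity for all $g\in L^1(\RR^m)$. Write $X=L^\top L$ with
$L\in\RR^{k\times m}$ of rank $k$. Every $\tilde g\in L^1(\RR^k)$ is the density
of the image of some measure $g(x)\D x$ under $L$. Hence
\begin{equation}\label{eq:postype}
\iint\tilde g(z)\tilde g(w)\rho(\|z-w\|)\D z\D w\ge0,\qquad\tilde g\in L^1(\RR^k).
\end{equation}

In part 2, Equation~\eqref{eq:rho} gives
$K^\circ(h,t)=\int\rho(\sqrt v\,\|h\|)\e^{-tv}\nu_\tau(\mathrm dv)$. So the
analogue of \eqref{eq:Qg} holds with $X=vI$, and with $\e^{-tv}\nu_\tau(\mathrm dv)$
as the measure. The same argument yields \eqref{eq:postype} with $k=m$.

\emph{Step 3.} A bounded measurable function that satisfies \eqref{eq:postype}
agrees almost everywhere with a continuous positive definite function
\cite[Section~3.3]{folland}. The latter is again isotropic and bounded by
$\varphi(0)$. Hence $\rho(r)=\int\Omega_k(2sr)F(\mathrm ds)$ for almost all
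$r>0$, where $F\ge0$ has total mass at most $\varphi(0)$. Now \eqref{eq:rho} and
\eqref{eq:kappa} give $\varphi(r)=\int\kappa_{\beta,k}(sr)F(\mathrm ds)$ for
every $r>0$. This is \eqref{eq:mixture} with $c=\varphi(0)-F([0,\infty))\ge0$.
\end{proof}

The next lemma is a form of the classical link between positive definiteness and
complete monotonicity, cf.\ \cite[Chapter~4]{BCR}.

\begin{lemma}\label{lem:cube}
Let $Q$ be given by \eqref{eq:Q}, let $M\in\PP_m$ and $B_1,\ldots,B_n\in\PPc_m$.
If the kernel
\begin{equation}\label{eq:cube}
\bigl((p,e),(q,e')\bigr)\mapsto K\Bigl(h_p-h_q,\;M+\sum_{i=1}^n|e_i-e_i'|B_i\Bigr)
\end{equation}
is positive definite on $\{1,\ldots,N\}\times\{0,1\}^n$, then
$\Delta_{B_1}\cdots\Delta_{B_n}Q(M)\ge0$. The same holds for $K^\circ$, with
scalars $M>0$ and $B_i\ge0$.
\end{lemma}

\begin{proof}
Give the point $(p,e)$ the weight $c_p(-1)^{e_1+\cdots+e_n}$. Each
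$b\in\{0,1\}^n$ equals $(|e_i-e_i'|)_i$ for exactly $2^n$ pairs $(e,e')$. So the
weighted double sum of \eqref{eq:cube} is
\[
2^n\sum_{b\in\{0,1\}^n}(-1)^{b_1+\cdots+b_n}Q\Bigl(M+\sum_ib_iB_i\Bigr)
=2^n\Delta_{B_1}\cdots\Delta_{B_n}Q(M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:scalar}]
Clearly (i) implies (ii).

Assume (ii) of Theorem~\ref{thm:main}, and fix $Q$, $M$ and $B_i$ as in
Lemma~\ref{lem:cube}. Choose distinct points $x_{p,e}\in\RR^d$ and functions
$H\colon\RR^d\to\RR^m$ and $\chi_i\colon\RR^d\to\RR$ with $H(x_{p,e})=h_p$ and
$\chi_i(x_{p,e})=e_i$. Then $G(x,y)=\sum_i(\chi_i(x)-\chi_i(y))^2B_i$ is a cross
variogram, and the restriction of \eqref{eq:model} to the points $x_{p,e}$ is the
kernel \eqref{eq:cube}. By Lemma~\ref{lem:cube}, $Q$ is completely monotone, and
Proposition~\ref{prop:key} gives (iii). For Theorem~\ref{thm:scalar}, take $M$
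and the $B_i$ to be scalars.

Assume (iii) of Theorem~\ref{thm:main}. Let $k=k(\alpha)$, let $c$ and $F$ be as
in \eqref{eq:mixture}, and put
$\rho(r)=c\,\nug(r)+\int\Omega_k(2sr)F(\mathrm ds)$. Then $\rho(\|\cdot\|)$ is a
covariance function in $\RR^k$, and $\varphi(r)=\EE\rho(r\sqrt{V_\alpha})$.
Lemma~\ref{lem:wishart} yields
\begin{equation}\label{eq:repr}
C(x,y)=\int\rho\bigl(\|X^{1/2}(H(x)-H(y))\|\bigr)\,\e^{-\tr(A(x,y)X)}R_\alpha(\mathrm dX).
\end{equation}
For $R_\alpha$-almost all $X$, the vectors $X^{1/2}H(x)$ lie in a subspace of
dimension $k$, so the first factor is a covariance function on $T$. The second
factor is one by \eqref{eq:schoenberg}. Hence (i) holds. For
Theorem~\ref{thm:scalar}, define $\rho$ with $k=m$ and use
$C(x,y)=\int\rho(\sqrt v\,\|H(x)-H(y)\|)\e^{-v\psi(x,y)}\nu_\tau(\mathrm dv)$.
\end{proof}

\begin{remark}\label{rem:nested}
The classes $\KK(\alpha,m)$ increase strictly with $\alpha$, and
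$\kappa_{\alpha,m}$ takes negative values if and only if $\alpha>m/2$; see the
appendix. If $\rho(\|\cdot\|)$ is any continuous covariance function in $\RR^m$,
then $\EE\rho(r\sqrt{V_\alpha/\alpha})$ belongs to $\KK(\alpha,m)$ and tends to
$\rho(r)$ as $\alpha\to\infty$. So, as $\alpha$ runs from $m/2$ to $\infty$, the
admissible generators pass from the normal scale mixtures to all continuous
isotropic covariance functions in $\RR^m$.
\end{remark}

\begin{example}\label{ex:hole}
Kummer's transformation gives
$\kappa_{m/2+n,m}(r)=\e^{-r^2}{}_1F_1(-n;m/2;r^2)$, a Gaussian times a Laguerre
polynomial. In particular, $\kappa_{m/2+1,m}(r)=(1-2r^2/m)\e^{-r^2}$. By mixing,
$\varphi_0(r)+r\varphi_0'(r)/m$ is admissible with $\alpha=m/2+1$ for every
normal scale mixture $\varphi_0$. For $m=2$ and $\varphi_0(r)=\e^{-r}$ we obtain
the covariance function
\[
|A|^{-2}\Bigl(1-\frac r2\Bigr)\e^{-r},\qquad r=\sqrt{h^\top A^{-1}h}.
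\]
With $h=x-y$ and $A=f(x)+f(y)$, $f\colon\RR^2\to\PP_2$, this is a non-stationary
model whose hole effect follows an arbitrary field of local anisotropies. With
$A=I+u^2D$, $D\in\PPc_2$, and $h$ replaced by $h-u\mu$, it is a space-time model
with mean wind $\mu$, as in \cite[Example~9]{schlather}.
\end{example}

\begin{example}\label{ex:matern}
Gneiting's exponent $m/2$ in \eqref{eq:scalar} may be increased at will. The
exponent $1/2$ in \eqref{eq:model} may not. For $\alpha<m/2$, no non-zero
continuous member of $\KK(\alpha,m)$ is integrable over $\RR^m$; see the
appendix. Hence the Gaussian and the Whittle--Mat\'ern generators are admissible
if and only if
\[
\alpha\in\Bigl\{\frac12,1,\ldots,\frac m2\Bigr\}\cup\Bigl(\frac m2,\infty\Bigr).
\]
In the plane, they are admissible for $\alpha=1/2$ and for $\alpha\ge1$, and for
no exponent in between.
\end{example}

\begin{remark}
By Step 1 above, an admissible generator is real analytic on $(0,\infty)$. So no
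exponent allows a compactly supported generator other than a nugget. The
excluded exponent $0$ is degenerate: both functions in \eqref{eq:fpm} are then
non-increasing, so $\varphi$ is constant on $(0,\infty)$.
\end{remark}

\begin{remark}\label{rem:kernel}
The assumptions on the kernels in (i) cannot be weakened. Let $A$ and $\psi$ be
any symmetric kernels on $T$ with values in $\PP_m$ and $(0,\infty)$. If
$K(h-h',A(x,y))$ is a covariance function on $\RR^m\times T$ for $\alpha=1/2$ and
$\varphi(r)=\e^{-r^2}$, then $A$ is a scale kernel. If
$K^\circ(h-h',\psi(x,y))$ is one for some $\tau>0$ and $\varphi=\kappa_{\tau,m}$,
then $\psi$ is conditionally negative definite. For $\tau=m/2$ and stationary
$\psi$ this is due to Zastavnyi and Porcu~\cite{ZP}. The proof is in the
appendix.
\end{remark}

\section{Models with a fixed cross variogram}\label{sec:fixed}

The proof of necessity above uses many non-stationary cross variograms. We now
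fix a single stationary one, written as a function of the time lag, and consider
\begin{equation}\label{eq:st}
C(h,u)=K(h,A(u)),\qquad A(u)=M+G(u),\qquad h\in\RR^m,\ u\in\RR,
\end{equation}
with $M\in\PP_m$. Throughout this section $\alpha\ne0$, and $\varphi$ is
continuous on $[0,\infty)$ and not identically zero.

Both proofs below start with the same reduction. Suppose that \eqref{eq:st} is a
covariance function. Setting $u=0$ shows that $\varphi$ is bounded. Let
$\varphi_\varepsilon(r)=\EE\varphi(r\e^{\varepsilon Y})$ with $Y$ standard
normal. The model \eqref{eq:st} with generator $\varphi_\varepsilon$ is a mixture
of spatial rescalings of $C$, hence a covariance function. Moreover,
$\varphi_\varepsilon(\e^x)$ is an entire function of $x$, and
$\varphi_\varepsilon\to\varphi$ pointwise as $\varepsilon\to0$. Complete
monotonicity is preserved by pointwise limits. So, to verify a hypothesis of
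Proposition~\ref{prop:key}, \emph{we may assume that $\varphi$ is real analytic
on $(0,\infty)$}. All quadratic forms of $K$ are then real analytic on $\PP_m$.

\subsection{A universal cross variogram}

Let $\xi_1,\xi_2,\ldots$ be real numbers that are linearly independent over the
rationals. Let $D_1,D_2,\ldots$ be matrices in $\PPc_m$ of trace one, such that
every matrix in $\PPc_m$ of trace one is the limit of a subsequence. Then
\[
G_0(u)=\sum_{i=1}^\infty2^{-i}(1-\cos\xi_iu)D_i
\]
is a bounded, continuous, stationary cross variogram. The use of independent
frequencies is familiar from the study of functions that operate on positive
definite functions, cf.\ \cite{herz}.

\begin{thm}\label{thm:universal}
The function $K(h,I+G_0(u))$ is a covariance function in $\RR^m\times\RR$ if and
only if $(\alpha,\varphi)$ is admissible.
\end{thm}

\begin{proof}
Only necessity has to be shown. Fix a quadratic form $Q$ and $M\in\PP_m$. By
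\eqref{eq:equiv}, $K(h,M+M^{1/2}G_0(u)M^{1/2})$ is a covariance function. By
Kronecker's approximation theorem, for each $i$ there is a sequence
$(u_{i,s})_{s\ge1}$ such that, as $s\to\infty$, $\exp(\I\xi_ju_{i,s})$ tends to
$-1$ for $j=i$ and to $1$ for every $j\neq i$. Take distinct indices
$i_1,\ldots,i_n$, and put $u_s(e)=\sum_le_lu_{i_l,s}$ for $e\in\{0,1\}^n$. By
dominated convergence,
\[
G_0\bigl(u_s(e)-u_s(e')\bigr)\longrightarrow\sum_{l=1}^n|e_l-e_l'|\,2^{1-i_l}D_{i_l}.
\]
So \eqref{eq:cube} is a limit of positive definite kernels when
$B_l=2^{1-i_l}M^{1/2}D_{i_l}M^{1/2}$, and Lemma~\ref{lem:cube} gives
$\Delta_{B_1}\cdots\Delta_{B_n}Q(M)\ge0$. Divide by $\prod_l2^{1-i_l}$ and let
the indices tend to infinity in such a way that the $D_{i_l}$ converge to
prescribed matrices of trace one. As $Q$ is smooth, we obtain
$(-1)^n\partial_{B_1}\cdots\partial_{B_n}Q(M)\ge0$ for arbitrary
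$B_1,\ldots,B_n\in\PPc_m$. Thus $Q$ is completely monotone, and
Proposition~\ref{prop:key} applies.
\end{proof}

\subsection{Analytic cross variograms}

For $\alpha=1/2$, and for the scalar class with any exponent, very simple
variograms already suffice. The idea is to continue \eqref{eq:st} to imaginary
time lags, as for analytic characteristic functions \cite[Chapter~7]{lukacs},
and to rescale near the first point where $A$ becomes singular.

\begin{thm}\label{thm:analytic}
Let $G$ be a stationary cross variogram on $\RR$ that extends holomorphically
from $(-R,R)$ to the disc $|u|<R$, where $0<R\le\infty$. Assume that
$A(\I\theta)$ is singular for some $\theta\in(0,R)$; this is always the case if
$R=\infty$ and $G\not\equiv0$. Let $\theta_0$ be the smallest such $\theta$, and
let $l$ be the dimension of the null space of $A(\I\theta_0)$. If \eqref{eq:st}
is a covariance function, then $\alpha>0$ and $\varphi\in\KK(l\alpha,l)$. In
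particular:
\begin{enumerate}
\item For $\alpha=1/2$, the model \eqref{eq:st} is a covariance function if and
only if $\varphi$ is a normal scale mixture.
\item If $A(u)=\psi(u)I$ and $\tau\ne0$, then
$\psi(u)^{-\tau}\varphi(\|h\|/\sqrt{\psi(u)})$ is a covariance function if and
only if $\tau>0$ and $\varphi\in\KK(\tau,m)$.
\end{enumerate}
\end{thm}

\begin{proof}
For a function $g$ that is smooth near $0$,
\begin{equation}\label{eq:deriv}
(-1)^ng^{(2n)}(0)=\lim_{\delta\to0}\delta^{-2n}\sum_{p,q=0}^n(-1)^{p+q}
\binom np\binom nq g\bigl((p-q)\delta\bigr).
\end{equation}
This is non-negative if $g$ is a covariance function. It is non-positive if $g$
is a variogram and $n\ge1$. Applying this to the even functions
$\omega^\top G\omega$, we get
\[
B(\theta):=A(\I\theta)=M-\sum_{n=1}^\infty G_n\theta^{2n},\qquad G_n\in\PPc_m,\quad|\theta|<R.
\]
If $R=\infty$ and some $G_n\ne0$, then $B(\theta)$ leaves $\PP_m$ as $\theta$
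grows, so it is singular somewhere. In all cases $B(\theta)\in\PP_m$ for
$|\theta|<\theta_0$, and $B(\theta_0)\in\PPc_m$.

Let $Q$ be a quadratic form of $K$. Then $g(u)=Q(A(u))$ is an even covariance
function on $\RR$. It is holomorphic near $0$, with $g(\I\theta)=Q(B(\theta))$
for small real $\theta$. By \eqref{eq:deriv}, all Taylor coefficients of
$\theta\mapsto Q(B(\theta))$ at $0$ are non-negative. By Pringsheim's theorem, a
power series with non-negative coefficients and finite radius of convergence
$\varrho$ is singular at the point $\varrho$. Since $Q(B(\theta))$ is real
analytic on $(-\theta_0,\theta_0)$, its Taylor series converges to it on the
whole of this interval. Therefore
\begin{equation}\label{eq:absmon}
\frac{\mathrm d^n}{\mathrm d\theta^n}Q(B(\theta))\ge0,\qquad0\le\theta<\theta_0,\quad n\ge0.
\end{equation}

Put $S=-B'(\theta_0)$. If $\omega\ne0$ and $B(\theta_0)\omega=0$, then
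\[
\omega^\top S\omega=\sum_{n\ge1}2n\,\theta_0^{2n-1}\omega^\top G_n\omega
\ge\frac2{\theta_0}\sum_{n\ge1}\theta_0^{2n}\omega^\top G_n\omega
=\frac2{\theta_0}\,\omega^\top M\omega>0.
\]
By \eqref{eq:equiv} we may change coordinates linearly. So we can assume that
$B(\theta_0)=\diag(0_l,I_{m-l})$ and that the upper left $l\times l$ block of $S$
is $I_l$. With $L_\delta=\diag(\delta^{-1/2}I_l,I_{m-l})$, Taylor's formula gives
\[
L_\delta B(\theta_0-\delta t)L_\delta\longrightarrow\diag(tI_l,I_{m-l}),\qquad\delta\downarrow0,
\]
for every $t>0$. Let $z_1,\ldots,z_N\in\RR^l$ and $c_1,\ldots,c_N\in\RR$, and let
$Q_\delta$ be the quadratic form \eqref{eq:Q} with $h_p=(\sqrt\delta\,z_p,0)$.
Using \eqref{eq:equiv} again,
\[
\delta^{l\alpha}Q_\delta\bigl(B(\theta_0-\delta t)\bigr)\longrightarrow
\sum_{p,q=1}^Nc_pc_q\,t^{-l\alpha}\varphi\bigl(\|z_p-z_q\|/\sqrt t\bigr).
\]
By \eqref{eq:absmon}, the derivatives in $t$ of the left-hand side alternate in
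sign on $(0,\theta_0/\delta)$, and hence so do its finite differences. The limit
is therefore completely monotone on $(0,\infty)$. It is an arbitrary quadratic
form of $K^\circ$ in dimension $l$ with $\tau=l\alpha$. Part 2 of
Proposition~\ref{prop:key} gives $\alpha>0$ and $\varphi\in\KK(l\alpha,l)$.

For $\alpha=1/2$, the continuous members of $\KK(l/2,l)$ are the normal scale
mixtures. For $A=\psi I$ we have $l=m$ and $\tau=m\alpha$. In both cases the
reverse implication was proved in Section~\ref{sec:main}.
\end{proof}

\begin{example}
Schlather~\cite[Example~9]{schlather} derived from the rainfall model of Cox and
Isham~\cite{CI} the function
\[
C(h,u)=|I+u^2D|^{-1/2}\varphi\bigl([(h-u\mu)^\top(I+u^2D)^{-1}(h-u\mu)]^{1/2}\bigr).
\]
The shear $h\mapsto h-u\mu$ does not affect positive definiteness. So, for any
fixed $\mu$ and any fixed non-zero $D\in\PPc_m$, this is a covariance function
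only if $\varphi$ is a normal scale mixture. The same conclusion holds for
Gneiting's model, $\tau=m/2$, with any one of
\[
\psi(u)=1+u^2,\qquad2-\cos u,\qquad2-\e^{-u^2},\qquad1+\log(1+u^2).
\]
\end{example}

\begin{remark}
The condition $\theta_0<R$ cannot be dropped. Let $\psi(u)=(1+u^2)^{1/2}$, so
that $R=1$ and $\psi(\I\theta)$ reaches $0$ only at $\theta=1$. Let
$\varphi(\|h\|)=\int\e^{\I\omega^\top h}\e^{-\|\omega\|^4}\D\omega$. Then
\[
\psi(u)^{-m/2}\varphi\bigl(\|h\|/\sqrt{\psi(u)}\bigr)
=\int_{\RR^m}\e^{\I\omega^\top h}\e^{-(1+u^2)\|\omega\|^4}\D\omega
\]
is a covariance function. But the Laplacian of $\e^{-\|\omega\|^4}$ vanishes at
$0$, so $\int\|h\|^2\varphi(\|h\|)\D h=0$. Thus $\varphi$ changes sign and is not
a normal scale mixture. For an individual cross variogram outside
Theorems~\ref{thm:universal} and \ref{thm:analytic}, the set of valid generators
can therefore be larger than in Section~\ref{sec:main}. We do not describe it in
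general.
\end{remark}

\section{Multivariate spatio-temporal models}\label{sec:multi}

A cross covariance function of a $v$-variate field in $\RR^d$ is a covariance
function on $T=\RR^d\times\{1,\ldots,v\}$. We write $A_{ij}(x,y)$ for
$A((x,i),(y,j))$ and $H_i(x)$ for $H(x,i)$, and put
\[
r_{ij}(x,y)=\bigl[(H_i(x)-H_j(y))^\top A_{ij}(x,y)^{-1}(H_i(x)-H_j(y))\bigr]^{1/2}.
\]
The matrices in \cite[Theorem~17]{schlather} form a scale kernel on $T$, and so
do those built from pseudo cross-variograms in \cite{DS}. Hence
Theorem~\ref{thm:main} applies to them as it stands. The generator may also
depend on the components.

\begin{thm}\label{thm:multi}
Let $\alpha\neq0$, and let $\varphi=(\varphi_{ij})$ be a function on
$[0,\infty)$, not identically zero, with values in the real symmetric $v\times v$
matrices. Then
\[
C_{ij}(x,y)=|A_{ij}(x,y)|^{-\alpha}\varphi_{ij}\bigl(r_{ij}(x,y)\bigr),\qquad
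x,y\in\RR^d,\quad i,j=1,\ldots,v,
\]
is a cross covariance function for all $H\colon T\to\RR^m$ and all scale kernels
$A$ on $T$ if and only if $\alpha\in\WW_m$ and \eqref{eq:mixture} holds with
$k=k(\alpha)$, a matrix $c\in\PPc_v$, and a finite measure $F$ with values in
$\PPc_v$.
\end{thm}

\begin{proof}
For sufficiency, write $F(\mathrm ds)=f(s)\lambda(\mathrm ds)$ with
$\lambda=\tr F$ and $f(s)\in\PPc_v$. The kernels $f_{ij}(s)$ and $c_{ij}$ are
covariance functions on $T$. By Theorem~\ref{thm:main}, so are
$|A_{ij}|^{-\alpha}\kappa_{\alpha,k}(sr_{ij})$ and
$|A_{ij}|^{-\alpha}\nug(r_{ij})$. Now multiply and integrate.

For necessity, take $A_{ij}$ and $H_i$ independent of $i$ and $j$. For each
$a\in\RR^v$, the function $a^\top\varphi a$ then vanishes or satisfies (ii) of
Theorem~\ref{thm:main}, and it does not vanish for all $a$. So $\alpha\in\WW_m$,
and $a^\top\varphi a$ has a representation \eqref{eq:mixture} with $c_a\ge0$ and
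$F_a\ge0$. By polarization, $\varphi$ has such a representation with a symmetric
matrix $c$ and a symmetric matrix $F$ of finite signed measures. The
representation is unique among signed measures, see the appendix. Hence
$a^\top ca=c_a\ge0$ and $a^\top Fa=F_a\ge0$ for all $a$.
\end{proof}

\begin{example}
The components may have different exponents, so that only some of them show a
hole effect. Let $\alpha_1,\ldots,\alpha_v>(m-1)/2$ and
$\alpha_{ij}=(\alpha_i+\alpha_j)/2$. Then
\[
C_{ij}(x,y)=\Gamma_m(\alpha_{ij})\,|A_{ij}(x,y)|^{-\alpha_{ij}}\,
{}_1F_1\bigl(\alpha_{ij};m/2;-r_{ij}(x,y)^2\bigr)
\]
is a cross covariance function. To see this, use \eqref{eq:repr} with
$\rho(r)=\Omega_m(2r)$, and note that
$\Gamma_m(\alpha_{ij})R_{\alpha_{ij}}(\mathrm dX)
=|X|^{\alpha_i/2}|X|^{\alpha_j/2}|X|^{-(m+1)/2}\D X$.
\end{example}

\appendix
\section*{Appendix}
\setcounter{section}{1}

\subsection{Uniqueness in Equation~\eqref{eq:mixture}}

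Suppose that the right-hand side of \eqref{eq:mixture} vanishes identically for
some real $c$ and some finite signed measure $F$. The function
$\rho(r)=\int\Omega_k(2sr)F(\mathrm ds)$ is bounded and continuous, and
\eqref{eq:kappa} gives $\int_0^\infty\rho(\sqrt x)x^{\alpha-1}\e^{-tx}\D x=0$ for
all $t>0$. Hence $\rho=0$. But $\rho(\|\cdot\|/2)$ is the Fourier transform of
the rotation invariant signed measure on $\RR^k$ with radial part $F$. So $F=0$,
and then $c=0$.

\subsection{Proofs for Remark~\ref{rem:nested} and Example~\ref{ex:matern}}

Let $0<\alpha<\alpha'$, and let $U$ have the beta distribution with parameters
$\alpha$ and $\alpha'-\alpha$, independently of $V_{\alpha'}$. Then
$UV_{\alpha'}$ is distributed as $V_\alpha$, so that
$\kappa_{\alpha,m}(r)=\EE\kappa_{\alpha',m}(r\sqrt U)$. Hence
$\KK(\alpha,m)\subset\KK(\alpha',m)$. The mixing measures obtained in this way
have no atoms in $(0,\infty)$. By uniqueness,
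$\kappa_{\alpha',m}\notin\KK(\alpha,m)$.

For $\alpha<\alpha'=m/2$ we get $\kappa_{\alpha,m}(r)=\EE\e^{-Ur^2}>0$ and
\[
\int_{\RR^m}\kappa_{\alpha,m}(\|h\|)\D h=\pi^{m/2}\,\EE U^{-m/2}=\infty.
\]
So no non-zero scale mixture of $\kappa_{\alpha,m}$ is integrable.

In polar coordinates, \eqref{eq:kappa} reads
\begin{equation}\label{eq:spectral}
t^{-\alpha}\kappa_{\alpha,m}\bigl(\|h\|/\sqrt t\bigr)
=\frac{\Gamma(m/2)}{\pi^{m/2}\Gamma(\alpha)}\int_{\RR^m}
\e^{2\I\omega^\top h}\|\omega\|^{2\alpha-m}\e^{-t\|\omega\|^2}\D\omega.
\end{equation}
For $\alpha>m/2$ this spectral density is bounded, continuous and zero at the
origin. Hence $\int\kappa_{\alpha,m}(\|h\|)\e^{-\varepsilon\|h\|^2}\D h\to0$ as
$\varepsilon\downarrow0$. Since $\kappa_{\alpha,m}(0)=1$, the function
$\kappa_{\alpha,m}$ must take negative values.

\subsection{Proof for Remark~\ref{rem:kernel}}

Fix $x_1,\ldots,x_N\in T$ and $c_1,\ldots,c_N\in\RR$. In the first case,
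\[
h\mapsto\sum_{p,q}c_pc_qK\bigl(h,A(x_p,x_q)\bigr)
=\pi^{-m/2}\int_{\RR^m}\e^{2\I\omega^\top h}
\sum_{p,q}c_pc_q\e^{-\omega^\top A(x_p,x_q)\omega}\D\omega
\]
is positive definite. By Bochner's theorem and continuity, the sum under the
integral is non-negative for every $\omega$. Replacing $\omega$ by
$\sqrt s\,\omega$ and applying Schoenberg's theorem shows that $A$ is a scale
kernel. In the second case, \eqref{eq:spectral} yields in the same way that
$\sum_{p,q}c_pc_q\e^{-s\psi(x_p,x_q)}\ge0$ for all $s>0$.

\end{document}
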